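# A short proof of homogenization for an obstacle problem with oscillating coefficients and obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee, Lee and Yoo homogenized the obstacle problem for a periodic non-divergence form operator when the obstacle is carried by balls of critical size. We give a short proof of their theorem. It uses one linear equation on the unperforated torus and one global comparison. It needs no Green's function of the variable-coefficient operator and no compactness of the solutions. It also gives an expansion that is uniform in the whole domain and an explicit formula for the strange term. The formula disproves a conjecture of those authors.

## 1. The theorem

Let $n\ge3$ and let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain. Let $A=(a_{ij})$ be symmetric and $\mathbb Z^n$-periodic, with $\lambda I\le A\le\Lambda I$ and $\lambda>0$. Assume that $A$ has Dini mean oscillation:
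$$
\int_0^1\frac{\omega(s)}s\,ds<\infty,\qquad \omega(s)=\sup_x\frac1{|B_s|}\int_{B_s(x)}|A-(A)_{B_s(x)}|,
$$
where $(A)_B$ is the average of $A$ over $B$. Such an $A$ has a continuous representative, which we use. Put
$$
L=A(y):D^2,\qquad L_\varepsilon=A(x/\varepsilon):D^2,\qquad A_0=A(0),\qquad Y=[-\tfrac12,\tfrac12)^n,
$$
$$
r=\varepsilon^{2/(n-2)},\quad\text{so that}\quad r^{n-2}=\varepsilon^2 .
$$
The *holes* are the balls of radius $\varepsilon r=\varepsilon^{n/(n-2)}$ centred at the points of $\varepsilon\mathbb Z^n$.

Let $\varphi\in C(\overline\Omega)$ with $\varphi\le0$ on $\partial\Omega$. Set $\varphi_\varepsilon=\varphi$ in the holes and $\varphi_\varepsilon=0$ elsewhere. Call a function $h$ on $\overline\Omega$ *admissible* if
$$
L_\varepsilon h\le0\ \text{ in }\Omega\text{ in the viscosity sense},\qquad h\ge\varphi_\varepsilon\ \text{ in }\Omega,\qquad h=0\ \text{ on }\partial\Omega .
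$$
One may require $h$ to be continuous or only lower semicontinuous. The proof is the same.

As in [KLLY], let $u_\varepsilon$ be the least admissible function, and put $b=\varepsilon\sqrt r$. Define $\underline u_\varepsilon$ to be $\min_{\partial B_b(\varepsilon k)}u_\varepsilon$ in each ball $B_b(\varepsilon k)$, $k\in\mathbb Z^n$, and to be $u_\varepsilon$ elsewhere. If a sphere leaves $\overline\Omega$, take the minimum over its part in $\overline\Omega$. Extending $u_\varepsilon$ by zero would work equally well.

Two classical objects describe the limit.

* The *invariant density* $m$ of $L$, recalled in Lemma 1.
* The *capacitary potential* $P$ of $B_1$ for $A_0$. This is the continuous function with $P=1$ on $\overline B_1$, $A_0:D^2P=0$ outside $\overline B_1$, and $P\to0$ at infinity. The capacity is $\operatorname{cap}_{A_0}(B_1)=\int A_0DP\cdot DP$.

Define $P_\varepsilon(\varepsilon k+\varepsilon y)=P(y/r)$ for $k\in\mathbb Z^n$ and $y\in Y$.

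**Theorem.** *Let*
$$
\bar A=(\bar a_{ij})=\int_Y mA,\qquad \bar L=\bar A:D^2,\qquad \beta_0=m(0)\operatorname{cap}_{A_0}(B_1).
$$
*Then $\lambda I\le\bar A\le\Lambda I$ and $\beta_0\ge0$. There is a viscosity solution $u\in C^1(\overline\Omega)$ of*
$$
\bar Lu+\beta_0(\varphi-u)_+=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1}
$$
*such that*
$$
\sup_{\overline\Omega}\big|u_\varepsilon-u-(\varphi-u)_+P_\varepsilon\big|\to0\qquad\text{as }\varepsilon\to0. \tag{2}
$$
*In particular, $\underline u_\varepsilon\to u$ uniformly in $\Omega$, and $u_\varepsilon\to u$ in $L^q(\Omega)$ for $1\le q<\infty$.*

### Previous results

For the Laplacian, the limit equation is due to Cioranescu and Murat [CM], and Caffarelli and Lee [CL] gave a viscosity proof. Oscillating operators in divergence form on perforated domains were studied by Ansini and Braides [AB], among others.

In the present setting, with smooth $\varphi$, Kim, Lee, Lee and Yoo [KLLY, Theorem 1.1] proved the last sentence of the Theorem and showed that $u$ solves (1) for some $\beta_0\ge0$. Theirs is the only earlier proof I know. It has four stages:

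1. Discrete gradient and oscillation estimates give compactness of $\underline u_\varepsilon$.
2. A corrector on the perforated torus is built by Perron's method from glued sub- and supersolutions.
3. The constants in the corrector equation are shown to have a unique limit. This uses Green's function bounds and asymptotics [HK, DKL1], an estimate with $L^1$ data, and a second compactness argument.
4. Perturbed test functions on modified domains identify the limit equation.

### What is new

The main simplification is to *prescribe the charge of a hole instead of the value of the corrector on it*. The corrector then solves a linear equation on the whole torus. Its solvability condition is an explicit integral that converges to $\beta_0$. One explicit barrier shows that the corrector has the right height on the hole. This replaces stages 2 and 3.

We then start from the solution of (1) and trap $u_\varepsilon$ between two $C^2$ functions on all of $\overline\Omega$. This replaces stages 1 and 4, and uses nothing about $u_\varepsilon$ except its definition.

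The formula for $\beta_0$ and the expansion (2) are not in [KLLY]. Section 5 uses the formula to disprove the conjecture made there that $\beta_0=\operatorname{cap}_{\bar A}(B_1)$.

Several ingredients are old. Multiplying a capacitary corrector by a slowly varying amplitude goes back to [CM]. The invariant density and second-order correctors are classical [BLP, AL], and comparison with corrected functions is the method of [E, CL]. Capacities weighted by the invariant measure are familiar for non-reversible diffusions [LMS].

## 2. Standard tools

Fix $p>n$. We use two textbook estimates. Let $h\in C^2(\overline B_{2R})$, where the balls below are concentric with any centre. There are $p_0>0$ and $C$, independent of $h$ and of the centre, such that
$$
\|h\|_{L^{p_0}(B_R)}\le C\Big(\inf_{B_R}h+\sup_{B_{2R}}(Lh)_+\Big)\qquad\text{if }h\ge0, \tag{3}
$$
$$
\sup_{B_{R/2}}\big(|h|+|Dh|\big)\le C\Big(\|h\|_{L^{p_0}(B_{2R})}+\sup_{B_{2R}}|Lh|\Big). \tag{4}
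$$
Estimate (3) is the weak Harnack inequality [GT, Theorem 9.22]. Estimate (4) combines the local maximum principle, the interior $W^{2,p}$ estimate [GT, Theorems 9.20 and 9.11], and Sobolev embedding.

**Lemma 1.**

(a) *There is a unique periodic $m\in L^{p'}(Y)$ with $m\ge0$ and $\int_Ym=1$ such that, for periodic $f\in L^p(Y)$, the equation $L\psi=f$ has a periodic $W^{2,p}$ solution if and only if $\int_Ymf=0$.*

(b) *The function $m$ is continuous. If $\psi\in W^{2,p}_{\rm loc}$ is periodic and $L(\psi+Q)$ is smooth for some polynomial $Q$ of degree at most two, then $\psi\in C^2$.*

Part (a) is the classical Fredholm alternative. Part (b) is the periodic case of regularity results of Dong and Kim [DK], and is the only place where we need more than continuity of $A$. The appendix proves both parts.

By (a), there are periodic functions $\chi_{ij}$ with
$$
L\chi_{ij}=\bar a_{ij}-a_{ij}.
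$$
They are $C^2$ by (b), because $L(\chi_{ij}+y_iy_j/2)$ is constant. The bounds on $\bar A$ and the sign of $\beta_0$ follow from $m\ge0$ and $\int_Ym=1$.

**Smoothing the equilibrium charge.** Let $\Gamma(z)=\text{const}\cdot(A_0^{-1}z\cdot z)^{(2-n)/2}$ be the fundamental solution of $-A_0:D^2$. After a linear change of variables, $P$ is the Newtonian equilibrium potential of an ellipsoid. Hence $P=\Gamma*\nu$ for a measure $\nu\ge0$ on $\partial B_1$ of mass $\operatorname{cap}_{A_0}(B_1)$, and
$$
0\le P(z)\le\min\{1,C|z|^{2-n}\}. \tag{5}
$$
The image of $\nu$ under $z\mapsto tz$ has potential $t^{2-n}P(z/t)$, which tends to $P$ uniformly as $t\uparrow1$. Mollifying this image measure gives, for any $\delta>0$, a function $\mu$ with
$$
0\le\mu\in C_c^\infty(B_1),\qquad \int\mu=\operatorname{cap}_{A_0}(B_1),\qquad \sup_{\mathbb R^n}|U-P|\le\delta,\quad\text{where }U=\Gamma*\mu . \tag{6}
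$$
The function $U$ is smooth and satisfies
$$
A_0:D^2U=-\mu,\qquad |U|\le C(1+|z|)^{2-n},\qquad |D^2U|\le C(1+|z|)^{-n}.
$$

From now on $\varepsilon$ is small. Constants $C$, and the terms $O(\cdot)$ and $o(1)$, may depend on choices made in terms of $\delta$. The constants never depend on $\varepsilon$.

## 3. The corrector

Fix $\mu$ as in (6), and put
$$
\mu_\varepsilon(y)=\sum_{k\in\mathbb Z^n}r^{-n}\mu\Big(\frac{y-k}r\Big),\qquad \beta_\varepsilon=\int_Ym\mu_\varepsilon .
$$
Since $m$ is continuous,
$$
\beta_\varepsilon=\int m(rz)\mu(z)\,dz\longrightarrow m(0)\operatorname{cap}_{A_0}(B_1)=\beta_0 . \tag{7}
$$
By Lemma 1 there is a periodic $w_\varepsilon\in C^2(\mathbb R^n)$ with
$$
Lw_\varepsilon=\varepsilon^2(\beta_\varepsilon-\mu_\varepsilon),\qquad \min w_\varepsilon=0 . \tag{8}
$$

**Lemma 2.**

(a) *For each fixed $\rho\in(0,\frac14]$, we have $w_\varepsilon+|Dw_\varepsilon|\le C_\rho\,\varepsilon^2$ on $Y\setminus B_\rho$ for small $\varepsilon$.*

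(b) *$\sup_{y\in Y}|w_\varepsilon(y)-U(y/r)|\to0$ as $\varepsilon\to0$.*

*Proof.* (a) The function $w_\varepsilon$ is nonnegative, vanishes somewhere in $Y$, and satisfies $Lw_\varepsilon\le C\varepsilon^2$ everywhere. So (3) gives $\|w_\varepsilon\|_{L^{p_0}(B_{\sqrt n})}\le C\varepsilon^2$.

Let $y\in Y\setminus B_\rho$ and $r<\rho/2$. The ball $B_{\rho/2}(y)$ lies in $B_{\sqrt n}$, and $Lw_\varepsilon=\varepsilon^2\beta_\varepsilon$ on it. Apply (4) in this ball.

(b) Let $\sigma(z)=1+A_0^{-1}z\cdot z$ and $\Psi=\sigma^{-1/4}$. Then $|D^2\Psi|\le C\sigma^{-5/4}$ and, since $n\ge3$,
$$
A_0:D^2\Psi=-\tfrac n2\sigma^{-5/4}+\tfrac54(\sigma-1)\sigma^{-9/4}\le-\tfrac14\sigma^{-5/4}.
$$
By continuity of $A$ at $0$, we can fix $\rho\in(0,\frac14]$ such that
$$
A(rz):D^2\Psi\le-\tfrac18\sigma^{-5/4}\qquad\text{for }|z|\le\rho/r .
$$
On $Y\setminus B_\rho$, both $w_\varepsilon(y)$ and $U(y/r)$ are $O(\varepsilon^2)$. So it remains to bound $E(z)=w_\varepsilon(rz)-U(z)$ in $B_{\rho/r}$, and we know that $|E|\le C\varepsilon^2$ on the boundary of this ball.

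Since $r^2\varepsilon^2=r^n$ and $A_0:D^2U=-\mu$, equation (8) gives
$$
A(rz):D^2E=r^n\beta_\varepsilon+\big(A_0-A(rz)\big):D^2U\qquad\text{in }B_{\rho/r}.
$$
In this ball $\sigma\le Cr^{-2}$ and $|D^2U|\le C\sigma^{-3/2}$. Therefore
$$
|A(rz):D^2E|\le\theta_\varepsilon\,\sigma^{-5/4},\qquad \theta_\varepsilon=Cr^{1/2}+C\sup_z|A(rz)-A_0|\,\sigma(z)^{-1/4}.
$$
Considering $|z|\le r^{-1/2}$ and $|z|\ge r^{-1/2}$ separately shows that $\theta_\varepsilon\to0$.

Both functions $\pm E-8\theta_\varepsilon\Psi$ are subsolutions for $A(rz):D^2$ in $B_{\rho/r}$. The maximum principle gives $|E|\le8\theta_\varepsilon+C\varepsilon^2\to0$. ∎

## 4. Proof of the Theorem

### Step 1. The limit function

Let $u$ minimize the strictly convex, coercive functional
$$
\int_\Omega\bar ADh\cdot Dh+\beta_0(\varphi-h)_+^2,\qquad h\in H_0^1(\Omega).
$$
Then $u$ is the unique weak solution of (1). Since $\bar Lu\le0$, we have $u\ge0$. Thus $g=(\varphi-u)_+$ is bounded, and $u\in W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ by the $W^{2,p}$ theory in $C^{1,1}$ domains [GT, Theorem 9.15].

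It follows that $g$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Mollifying the equation $\bar Lu=-\beta_0g$ and passing to the locally uniform limit shows that $u$ is a viscosity solution of (1).

Put $Z_\varepsilon=u+gP_\varepsilon$. This function is nonnegative, and it equals $\max\{u,\varphi\}$ in the holes. Hence
$$
Z_\varepsilon\ge\varphi_\varepsilon\ \text{ in }\Omega,\qquad Z_\varepsilon=0\ \text{ on }\partial\Omega . \tag{9}
$$

### Step 2. An approximate solution

Fix $\delta>0$. Take $\mu$ as in (6), and take $\mu_\varepsilon$ and $w_\varepsilon$ as in Section 3. Choose $c\in C_c^\infty(\{g>0\})$ and $v\in C^\infty(\overline\Omega)$ such that, on $\overline\Omega$,
$$
0\le c\le\|g\|_\infty,\qquad |c-g|\le\delta,\qquad |v-u|+|\bar Lv-\bar Lu|\le\delta .
$$
To get $c$, mollify $(g-\delta/2)_+$, extended by zero.

To get $v$, use the usual construction of smooth approximations up to the boundary. Split $u$ by a smooth partition of unity, translate the boundary pieces slightly across $\partial\Omega$, and mollify. For each piece $\zeta u$, both $\zeta u$ and $\bar L(\zeta u)$ are continuous on $\overline\Omega$, because $u$, $Du$ and $\bar Lu$ are. Translation and mollification commute with $\bar L$, so both are approximated uniformly.

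Next we make $c$ constant near each hole. Fix a smooth periodic vector field $\xi$ with $\xi(y)=y$ on $B_{1/4}$, and set
$$
c_\varepsilon(x)=c\big(x-\varepsilon\xi(x/\varepsilon)\big).
$$
Then $c_\varepsilon$ is constant on each ball $B_{\varepsilon/4}(\varepsilon k)$, and
$$
|c_\varepsilon-c|\le C\varepsilon,\qquad |Dc_\varepsilon|\le C,\qquad |D^2c_\varepsilon|\le C/\varepsilon .
$$
For small $\varepsilon$, its support lies in $\{g>0\}=\{\varphi>u\}$. Define
$$
V_\varepsilon=v+\varepsilon^2\chi_{ij}(x/\varepsilon)D_{ij}v+c_\varepsilon\,w_\varepsilon(x/\varepsilon),\qquad f_\varepsilon=c_\varepsilon\,\mu_\varepsilon(x/\varepsilon),
$$
with summation over $i,j$. Then $V_\varepsilon\in C^2(\overline\Omega)$ and $f_\varepsilon\ge0$. A point where $f_\varepsilon>0$ lies in a hole and in $\{\varphi>u\}$. Therefore
$$
Z_\varepsilon=\varphi_\varepsilon\qquad\text{wherever }f_\varepsilon>0 . \tag{10}
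$$

We now compute $L_\varepsilon V_\varepsilon$. The equation for $\chi_{ij}$ gives
$$
L_\varepsilon\big[v+\varepsilon^2\chi_{ij}(x/\varepsilon)D_{ij}v\big]=\bar Lv+O(\varepsilon).
$$
Equation (8) gives
$$
L_\varepsilon\big[c_\varepsilon w_\varepsilon(x/\varepsilon)\big]=\beta_\varepsilon c_\varepsilon-f_\varepsilon+\frac2\varepsilon ADc_\varepsilon\cdot Dw_\varepsilon+w_\varepsilon\,A:D^2c_\varepsilon ,
$$
where $A$, $w_\varepsilon$ and $Dw_\varepsilon$ are evaluated at $x/\varepsilon$. The last two terms vanish in the balls $B_{\varepsilon/4}(\varepsilon k)$. Elsewhere they are $O(\varepsilon)$ by Lemma 2(a). Using (7) and $\bar Lu=-\beta_0g$, we obtain, uniformly on $\overline\Omega$,
$$
L_\varepsilon V_\varepsilon+f_\varepsilon=(\bar Lv-\bar Lu)+\beta_0(c-g)+o(1).
$$
We also have
$$
V_\varepsilon-Z_\varepsilon=(v-u)+c_\varepsilon\big(w_\varepsilon(x/\varepsilon)-P_\varepsilon\big)+(c_\varepsilon-g)P_\varepsilon+O(\varepsilon^2),
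$$
and $|w_\varepsilon(x/\varepsilon)-P_\varepsilon|\le\delta+o(1)$ by Lemma 2(b) and (6).

Put $\eta=(3+\beta_0+\|g\|_\infty)\delta$. For all small $\varepsilon$, the last two displays give
$$
|L_\varepsilon V_\varepsilon+f_\varepsilon|\le\eta,\qquad |V_\varepsilon-Z_\varepsilon|\le\eta\qquad\text{on }\overline\Omega . \tag{11}
$$

### Step 3. Comparison

Choose $R$ with $\overline\Omega\subset B_R$, and let $\Theta(x)=1+(R^2-|x|^2)/(n\lambda)$. Then $\Theta\ge1$ and $L_\varepsilon\Theta\le-2$ on $\overline\Omega$. Set $V^\pm=V_\varepsilon\pm\eta\Theta$. By (11),
$$
V^-\le Z_\varepsilon\le V^+,\qquad L_\varepsilon V^+<0,\qquad L_\varepsilon V^-\ge\eta-f_\varepsilon .
$$

*Upper bound.* The minimum of two supersolutions is a supersolution. So $\min\{u_\varepsilon,V^+\}$ is admissible, by (9). Since $u_\varepsilon$ is the least admissible function, $u_\varepsilon\le V^+$.

*Lower bound.* Suppose that $u_\varepsilon-V^-$ has a negative minimum over $\overline\Omega$, attained at $x_0$. Then $u_\varepsilon(x_0)<Z_\varepsilon(x_0)$. By (9), $x_0\notin\partial\Omega$. By (10) and $u_\varepsilon\ge\varphi_\varepsilon$, we have $f_\varepsilon(x_0)=0$. Hence $L_\varepsilon V^-(x_0)\ge\eta>0$. This contradicts the definition of a viscosity supersolution, with $V^-$ as test function. So $u_\varepsilon\ge V^-$.

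Both $u_\varepsilon$ and $Z_\varepsilon$ lie between $V^-$ and $V^+$. Thus, for all small $\varepsilon$,
$$
\sup_{\overline\Omega}|u_\varepsilon-Z_\varepsilon|\le2\Big(1+\frac{R^2}{n\lambda}\Big)\big(3+\beta_0+\|g\|_\infty\big)\,\delta .
$$
Since $\delta$ is arbitrary and $Z_\varepsilon$ does not depend on it, this proves (2).

### Step 4. The two convergence statements

Let $G_\varepsilon=\overline\Omega\setminus\bigcup_kB_b(\varepsilon k)$. By (5), $P_\varepsilon\le Cr^{(n-2)/2}=C\varepsilon$ on $G_\varepsilon$. So (2) gives $\sup_{G_\varepsilon}|u_\varepsilon-u|\to0$.

For each $x\in\Omega$, we have $\underline u_\varepsilon(x)=u_\varepsilon(x')$ for some $x'\in G_\varepsilon$ with $|x-x'|\le2b$. Since $u$ is uniformly continuous, $\underline u_\varepsilon\to u$ uniformly in $\Omega$.

Finally, $u_\varepsilon$ is uniformly bounded by (2), and $|\Omega\setminus G_\varepsilon|\le Cr^{n/2}\to0$. Hence $u_\varepsilon\to u$ in $L^q(\Omega)$ for $1\le q<\infty$. ∎

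## 5. The conjecture on the critical value

The constants in the Theorem are those of [KLLY]. The matrix $\bar A$ is defined there by the same cell problem. If $\varphi$ is positive somewhere, then $(\varphi-u)_+\not\equiv0$, since otherwise $u=0$ and $\varphi\le0$. So the limit $u$ determines $\beta_0$ through (1).

At the end of Section 5 of [KLLY] it is conjectured that $\beta_0=\operatorname{cap}_{\bar A}(B_1)$. This fails even for smooth diagonal coefficients. Let $\alpha(t)=2+\cos2\pi t$ and
$$
A(y)=\operatorname{diag}\big(\alpha(y_2),\alpha(y_1),\dots,\alpha(y_1)\big).
$$
Each $a_{ii}$ is independent of $y_i$, so $\int_YL\psi=0$ for every periodic $\psi$, and $m\equiv1$. Thus $\bar A=2I$, while $A_0=3I$. The Theorem gives
$$
\beta_0=3\operatorname{cap}_I(B_1)=\tfrac32\operatorname{cap}_{\bar A}(B_1).
$$

## Appendix. Proof of Lemma 1

Lemma 1 is known. We prove it so that the whole argument rests on textbook results.

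**(a)** For $0\le t\le1$, the $W^{2,p}$ estimate shows that $tL+(1-t)\Delta:W^{2,p}_{\rm per}\to L^p_{\rm per}$ has closed range and finite-dimensional kernel. By homotopy invariance of the index, $L$ has the index of $\Delta$, which is zero.

By the strong maximum principle [GT, Theorem 9.6], a periodic $\psi$ with $L\psi\ge0$ is constant. So the kernel of $L$ is one-dimensional, and its range is the annihilator of one nonzero $m\in L^{p'}$, unique up to a factor. The range contains no nonzero $f\ge0$, so $m$ does not change sign. Normalize $\int_Ym=1$.

**(b)** We use a Gaussian whose coefficients are frozen afresh at each scale. Such kernels appear in work of Dong, Kim and Lee; see [DKL2, proof of Lemma 3.3].

*The kernel.* Fix $x$. Let $A_t=(A)_{B_{\sqrt t}(x)}$ and $S_t=\int_0^tA_\tau\,d\tau$, and put
$$
K_t(y)=\det(4\pi S_t)^{-1/2}\exp\big(-\tfrac14S_t^{-1}(y-x)\cdot(y-x)\big).
$$
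Since $\lambda tI\le S_t\le\Lambda tI$,
$$
\int K_t=1,\qquad \partial_tK_t=A_t:D^2K_t,\qquad K_t+t|D^2K_t|\le Ct^{-n/2}e^{-|y-x|^2/(Ct)} .
$$
Here and below, unmarked integrals are over $\mathbb R^n$.

Let $s=\sqrt t$. The averages of $A$ over two balls of radius $s$ with centres at most $s$ apart differ by at most $C\omega(s)$. By chaining such balls, the average of $|A-A_t|$ over $B_s(x')$ is at most $C(1+|x'-x|/s)\,\omega(s)$. Summing over a grid of these balls gives
$$
\int|A-A_t|\,|D^2K_t|\le C\,\omega(\sqrt t)/t . \tag{12}
$$

*An a priori estimate.* Let $F$ be either $m$ or $D^2(\psi+Q)$, and set $F_t(x)=\int FK_t$. Then $F_t$ is continuous in $x$, satisfies $|F_t|\le C_t\|F\|_{L^1(Y)}$, and tends to $F$ at Lebesgue points as $t\to0$.

If $F=m$, apply (a) to the periodization of $K_t$ to get $\int m\,LK_t=0$. Hence
$$
\partial_tF_t(x)=\int F\,(A_t-A):D^2K_t .
$$
If $F=D^2(\psi+Q)$, let $f=A:F$, which is smooth and periodic. Integration by parts gives
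$$
\partial_tF_t(x)=\int(A_t:F)\,D^2K_t=\int\big((A_t-A):F\big)D^2K_t+\int K_t\,D^2f .
$$
Put $N=0$ in the first case and $N=\|D^2f\|_\infty$ in the second. Suppose that $F$ is bounded. Integrating in $t$ and using (12), we find in both cases that
$$
\|F-F_t\|_\infty\le C\|F\|_\infty\int_0^{\sqrt t}\frac{\omega(s)}s\,ds+Nt .
$$
So $F$ is a uniform limit of continuous functions. Moreover, fixing $t$ so small that the coefficient of $\|F\|_\infty$ is at most $\frac12$, we get
$$
\|F\|_\infty\le C\big(\|F\|_{L^1(Y)}+N\big), \tag{13}
$$
where $C$ depends only on $n,\lambda,\Lambda$ and a Dini majorant of $\omega$.

*Boundedness of $F$.* Let $A^j$ be mollifications of $A$, with operators $L^j$ and invariant densities $m^j$. The $A^j$ converge uniformly to $A$, have the same ellipticity bounds, and have mean oscillation at most $\omega$.

By the proof of (a), the map $(h,\kappa)\mapsto Lh+\kappa$ is an isomorphism from $\{h\in W^{2,p}_{\rm per}:\int_Yh=0\}\times\mathbb R$ onto $L^p_{\rm per}$. The second component of its inverse is integration against $m$. The corresponding maps for $L^j$ converge to it in operator norm, and hence so do their inverses.

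Therefore $m^j\to m$ in $L^{p'}(Y)$, and the solutions of $L^j(\psi^j+Q)+\kappa^j=f$ satisfy $D^2\psi^j\to D^2\psi$ in $L^p(Y)$. The functions $m^j$ and $\psi^j$ are smooth by elliptic regularity. So (13) applies to $m^j$ and $D^2(\psi^j+Q)$, with $C$ and $N$ independent of $j$. Passing to the limit shows that $F$ is bounded, and therefore continuous. ∎
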